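\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\h}{\hbar}
\newcommand{\ep}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Resonant wells]{Spectral determination of the Birkhoff canonical form at the bottom of a resonant well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a semi-classical pseudodifferential operator whose principal symbol has a non-degenerate global minimum with resonant frequencies. If there is a single resonance relation, of any order, we prove under an explicit open and dense condition that the low-lying eigenvalues determine the Birkhoff canonical form to all orders, resonant terms included. This covers every resonance in two degrees of freedom. For several relations we obtain generic results under time reversal symmetry. Finally, for every resonant frequency vector we construct isospectral operators with inequivalent canonical forms, which answers a question of Colin de Verdi\`ere in the negative.
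\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be $\bbR^n$ or a compact $n$-manifold, and consider a self-adjoint semi-classical $\Psi$DO, $\hat H$, on $X$ whose symbol has an expansion in powers $\h^0,\h^1,\ldots$. Suppose that the principal symbol, $H$, attains its minimum $C$ at a single point, that this minimum is non-degenerate, and that $\{H\leq C+\delta\}$ is compact for some $\delta>0$. Near $C$ the spectrum of $\hat H$ is then made up of eigenvalues
\begin{equation}\label{eig}
E_1(\h)\leq E_2(\h)\leq\cdots,
\end{equation}
and in suitable Darboux coordinates centered at the minimum
\[
H=C+H_2+\cdots,\qquad H_2=\sum_{j=1}^n u_jI_j,\qquad I_j=\tfrac12(x_j^2+\xi_j^2).
\]
The resonance lattice and the order of resonance are
\[
\Lambda=\{\gamma\in\bbZ^n\;;\;u\cdot\gamma=0\},\qquad
d=\min\Bigl\{|\gamma|=\sum|\gamma_j|\;;\;\gamma\in\Lambda\setminus\{0\}\Bigr\}.
\]
Guillemin, Paul and Uribe \cite{GPU} proved that when $\Lambda=0$ the eigenvalues (\ref{eig}) determine the Taylor series of $H$ up to symplectomorphism. Our main result extends this to resonant wells.

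\begin{theorem}\label{Main}
Suppose that $\Lambda$ has rank one and that the jet of $H$ of order $\max(d,4)$ satisfies the open and dense condition {\rm (N)} of \S 2. Then the eigenvalues (\ref{eig}) determine the whole Taylor series of $H$ at the minimum: up to symplectomorphism if $d\geq3$, and up to symplectomorphism and time reversal, $\xi\mapsto-\xi$, if $d=2$.
\end{theorem}

Condition (N) is imposed on $\hat H$ only, not on the operators with which it is compared. When $n=2$ every resonance has rank one. For lattices of higher rank we prove:

\begin{theorem}\label{Several}
Within the class of operators with time reversal symmetry, the eigenvalues of a generic operator with frequencies $u$ determine the Taylor series of $H$ modulo symplectomorphisms
\begin{enumerate}
\item[(a)] uniquely, if $d\geq5$;
\item[(b)] up to finitely many possibilities, if the distinct values among the $u_j$ are rationally independent (for instance, if $u_1=\cdots=u_n$).
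\end{enumerate}
\end{theorem}

Both theorems hold for the full semi-classical canonical form; see \S 2, where ``generic'' is also defined. Some genericity assumption is unavoidable:

\begin{theorem}\label{Counter}
Let $\Lambda\neq0$ and $N\geq1$. There are operators $\hat H^{(0)},\ldots,\hat H^{(N)}$ on $\bbR^n$ as above, with frequencies $u$, that are unitarily equivalent for every $\h$, although no two of their principal symbols are related by a formal symplectic or anti-symplectic map.
\end{theorem}

Thus the hypothesis $\Lambda=0$ of \cite{GPU} is necessary, as well as sufficient, for the conclusion of that paper to hold for all operators with given frequencies.

The closest earlier result is in \cite[\S4]{GPU}. It concerns the terms of degree less than $d$, that is, those which precede the first resonant monomial. Colin de Verdi\`ere \cite{CdV} gave an elementary proof of the non-resonant theorem and asked, for equal frequencies, whether the spectrum determines the whole resonant form modulo the natural group. By the theorems above the answer is no in general, yes generically if $n=2$, and yes up to a finite ambiguity for generic reversible operators in every dimension. For $O(\h^2)$ perturbations of the isotropic planar oscillator whose average is a perfect Morse function, Guillemin, Uribe and Wang \cite{GUW} recover a different, toric, canonical form, valid away from the minimum. The results on recovering a potential in \cite{GU}, \cite{He} and the recent \cite{Wa}, \cite{We} all assume $\Lambda=0$.

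Several of our tools have precedents. The two-by-two blocks of \S 3 are familiar from periodic Schr\"odinger operators \cite{FKT}, and Lemma \ref{real} is a quantum analogue of a normalization in \cite{GG}. In \S 4 we follow the approach of Ilyashenko \cite{Il} and Gavrilov \cite{Ga} to vanishing Abelian integrals. The examples of \S 6 use the ``zero flipping'' ambiguity of phase retrieval.

We do not settle the generic problem for every $u$: when $\Lambda$ has rank at least two our positive results are confined to the two cases of Theorem \ref{Several}.

\section{The resonant Birkhoff canonical form}

Put $\ep=\h^{1/2}$ and rescale so that $z_j=(x_j+i\xi_j)/\sqrt2$ is quantized by $\ep a_j$, where $[a_j,a_j^*]=1$. The operators $k_j=a_j^*a_j$ have the Hermite eigenbasis $\ket k$, $k\in\bbZ_+^n$. For $\gamma\in\Lambda$, with positive and negative parts $\gamma^\pm$, let $Z_\gamma=(a^*)^{\gamma^+}a^{\gamma^-}$. The polynomials in $a,a^*$ that commute with $u\cdot k$ form the algebra
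\[
\cA=\bigoplus_{\gamma\in\Lambda}Z_\gamma\,\bbC[k],\qquad f(k)Z_\gamma=Z_\gamma f(k+\gamma).
\]
The summand $\gamma=0$ is the \emph{diagonal part}. Let $\cA_j$ be spanned by the $Z_\gamma k^\alpha$ with $|\gamma|+2|\alpha|\in\{j,j-2,\ldots\}$. An element of $\cA_j$ has a symbol, homogeneous of degree $j$ in $(z,\bar z)$, which is zero exactly when the element lies in $\cA_{j-2}$. A \emph{canonical form} is a formal series
\[
B=C+\ep^2B_2+\sum_{j\geq3}\ep^jB_j,\qquad B_2=u\cdot k+\text{const},\qquad B_j=B_j^*\in\cA_j.
\]
It acts on each \emph{cluster}, the finite-dimensional span of the $\ket k$ with $u\cdot k=\lambda$. We write $\tr_\lambda$ for the trace on this space.

We use the following result of Charles and V\~u Ng\d{o}c \cite{CV}. The Taylor series of the total symbol of $\hat H$ is formally conjugate to a canonical form $B$. Each $E_i(\h)$ has an asymptotic expansion in $\ep$, and these expansions are, with multiplicities, the eigenvalues of $B$ on the clusters.

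The terms of order $1$ and $\h$ in the expansions give $C$ and the spectrum of $B_2$. From the latter one reads off $\prod(1-e^{-tu_j})^{-1}$, and so the $u_j$ in increasing order. We may therefore fix $C$ and $B_2$, and call $B$ and $B'$ \emph{isospectral} if they have the same eigenvalues on every cluster.

As in \cite{CdV}, two canonical forms are \emph{equivalent} if they are conjugate under the group generated by
\[
e^{iG_2}\quad\text{and}\quad\exp\Bigl(i\sum_{j\geq3}\ep^{j-2}G_j\Bigr),\qquad G_j=G_j^*\in\cA_j.
\]
The Taylor series of the principal symbols then differ by a formal symplectomorphism. Time reversal is complex conjugation, $B\mapsto\bar B$, in the basis $\ket k$. By time reversal symmetry we mean that $B$ can be chosen \emph{real}, $B=\bar B$. This is so if $\hat H$ commutes with complex conjugation.

Let $Q(k)$ be the diagonal part of $B_4$ and $Q_0$ its homogeneous quadratic part. We say that $Q$ satisfies the \emph{twist condition} if, for every $\gamma\in\Lambda\setminus\{0\}$, we have $Q_0(\gamma)\neq0$ and the linear form $\partial_\gamma Q_0$ is a multiple neither of a coordinate nor of any $\partial_\beta Q_0$ with $\beta\in\Lambda$ not parallel to $\gamma$.

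\medskip
Suppose now that $\Lambda=\bbZ\gamma$. Let $c$ be the coefficient of $Z_\gamma$ in $B_d$, and let $P(I)=\prod I_j^{|\gamma_j|}$. \textbf{Condition (N)} is the following.
\begin{itemize}
\item If $d\geq5$: $c\neq0$ and $Q$ satisfies the twist condition.
\item If $d=4$: $c\neq0$, and
\[
R(p)=\bigl(E-Q_0(I+p\gamma)\bigr)^2-4|c|^2P(I+p\gamma)
\]
is a quartic whose Galois group over $\bbC(I,E)$ contains the alternating group.
\item If $d=3$: $c\neq0$.
\item If $d=2$, say $u_1=u_2$, let $\hat S$ be the spin operators, with symbols $S=(\operatorname{Re}\bar z_1z_2,\operatorname{Im}\bar z_1z_2,\frac12(I_1-I_2))$. Thus $S\cdot S=\varrho^2$, where $\varrho=\frac12(I_1+I_2)$. We can write
\begin{equation}\label{spin}
B_4=\hat S\cdot A\hat S+\hat v\cdot\hat S+\hat q,
\end{equation}
with $A$ real, symmetric and traceless, $\hat v$ affine and $\hat q$ quadratic in $k_1+k_2,k_3,\ldots,k_n$. Let $A_1,A_2,A_3$ be the eigenvalues of $A$, and $v_i(I)$ the components of the symbol of $\hat v$ in an orthonormal eigenbasis. We require that for some $I\in(0,\infty)^n$ the function
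\[
\phi(\mu)=\varrho^2\mu+\frac14\sum_{i=1}^3\frac{v_i^2}{\mu-A_i}
\]
have six distinct finite critical values in $\bbC$.
\end{itemize}

In each case (N) is a non-empty Zariski open condition. This is clear if $d=3$ or $d\geq5$. If $d=2$, take distinct $A_i$ and small $v_i\neq0$; the critical values are $A_i\varrho^2\pm v_i\varrho+O(|v|^2)$. If $d=4$, then $R$ is irreducible because $P$ is not a square. So the Galois condition says that the resolvent cubic is irreducible, which is Zariski open. It holds for $Q_0=0$. Indeed, for generic $I$ the roots of $P(I+p\gamma)$ have no center of symmetry, so this quartic is not a composite of quadratics. Its monodromy group is then the full symmetric group, and the group of $R$ has index at most two in it.

For $d\geq3$, (N) holds for generic Schr\"odinger operators with the given frequencies, since the monomials $x_i^2x_j^2$ and $x^{\gamma^++\gamma^-}$ of the potential adjust $Q_0$ and $|c|$ freely. For $d=2$ it excludes real forms.

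Theorems \ref{Main} and \ref{Several} follow from the next two statements.

\begin{theorem}\label{Main2}
Let $\Lambda$ have rank one and let $B$ satisfy {\rm (N)}. Every canonical form isospectral to $B$ is equivalent to $B$ if $d\geq3$, and to $B$ or $\bar B$ if $d=2$.
\end{theorem}

\begin{theorem}\label{Several2}
In each of the following cases, let $B$ be a real canonical form with $B_4$ outside a certain countable union of proper algebraic subsets.
\begin{enumerate}
\item[(a)] Let $d\geq5$. There are countably many non-zero polynomials in the coefficients of $B_5,B_6,\ldots$, depending on $B_4$, such that if none of them vanishes then every real form isospectral to $B$ is equivalent to $B$.
\item[(b)] Let $\Lambda$ be generated by vectors $e_i-e_j$. Then the real forms isospectral to $B$ fall into finitely many equivalence classes.
\end{enumerate}
\end{theorem}

Genericity here is among all real forms; we make no such claim for generic potentials. We close this section with three preliminary results.

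\begin{lemma}\label{sums}
Let $f(k)$ be a polynomial with $\tr_\lambda f=0$ for all $\lambda$. If $\deg f<d/2$, or if $\Lambda$ has rank one and $\deg f\leq d-2$, then $f=0$.
\end{lemma}
\begin{proof}
Write $f=\sum f_\alpha\binom k\alpha$. In the first case the numbers $u\cdot\alpha$ with $f_\alpha\neq0$ are distinct. If $\lambda=u\cdot\alpha$ is the least of them, then $\tr_\lambda f=f_\alpha\neq0$.

In the second case put $w_j=e^{-tu_j}$ and $y_j=w_j/(1-w_j)$. Then
\[
0=\sum_kf(k)w^k=\prod_j(1+y_j)\sum_\alpha f_\alpha y^\alpha,\qquad t>0.
\]
The curve $w(t)$ is Zariski dense in the irreducible hypersurface $w^\gamma=1$. Hence $\sum f_\alpha y^\alpha$ is divisible by
\[
y^{\gamma^+}(1+y)^{\gamma^-}-y^{\gamma^-}(1+y)^{\gamma^+},
\]
which is irreducible since it has no factor $y_j$ or $1+y_j$. This polynomial has degree $d-1$, its top part being $-y^{\gamma^++\gamma^-}\sum\gamma_j/y_j$.
\end{proof}

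\begin{proposition}\label{lead}
If $d\geq5$ the spectrum determines $Q$. If $\Lambda$ has rank one it determines $Q$ when $d\geq4$, and $|c|$ when $d\geq3$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{sums} to the coefficients of $\tr_\lambda B$. This gives $Q$ and, in rank one, the diagonal parts of all $B_j$ with $j\leq2d-4$. The coefficient of $\ep^{2d}$ in $\tr_\lambda(B-C-\ep^2B_2)^2$ equals $2|c|^2\tr_\lambda Z_\gamma Z_\gamma^*$ plus terms involving only those diagonal parts.
\end{proof}

\begin{lemma}\label{induction}
Let $B$ and $B'$ be isospectral, with the same first non-zero term $B_e$ after $B_2$. Suppose that every self-adjoint $D\in\cA_j$, $j>e$, satisfying
\begin{equation}\label{lin}
\tr_\lambda(DB_e^m)=0\qquad\text{for all $\lambda$ and all $m\geq0$}
\end{equation}
has the form $i[G,B_e]$ with $G=G^*\in\cA_{j-e+2}$. Then $B$ and $B'$ are equivalent. For real forms it suffices to know this for real $D$, with $iG$ real.
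\end{lemma}
\begin{proof}
Let $D=B'_j-B_j$ be the first non-zero difference. Comparing the traces of the $(m+1)$-st powers of $B-C-\ep^2B_2$ and $B'-C-\ep^2B_2$ at order $\ep^{j+me}$ gives (\ref{lin}). Conjugating $B$ by $\exp(i\ep^{j-e}G)$ removes this difference. The successive conjugations converge as formal series.
\end{proof}

\section{The proof of Theorem \ref{Main2} for $d\geq5$}

We will conjugate two isospectral forms by a series whose coefficients are rational in $k$, and then show that the poles cancel. Up to and including Lemma \ref{paths} the rank of $\Lambda$ is arbitrary. Consider a series
\begin{equation}\label{M}
M=Q+\sum_{r\geq1}\ep^rM_r,
\end{equation}
where $Q$ satisfies the twist condition and the $M_r\in\cA$ are real and symmetric. The main example is $M=\ep^{-4}(B-C-\ep^2B_2)$, for $B$ real and $d\geq5$.

A \emph{wall} is a hyperplane $Q(k+\alpha)=Q(k+\beta)$ in $\bbC^n$, with $\alpha\neq\beta$ in $\Lambda$. Let $\cR$ be the algebra of finite sums $\sum Z_\gamma f_\gamma(k)$ in which the $f_\gamma$ are real rational functions with poles only along walls. Since
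\begin{equation}\label{ad}
[Q,Z_\gamma f]=Z_\gamma\ell_\gamma f,\qquad\ell_\gamma(k)=Q(k+\gamma)-Q(k),
\end{equation}
the off-diagonal terms of $M$ can be removed, order by order, by exponentials of antisymmetric elements of $\cR$. We obtain $U=1+O(\ep)$ in $\cR[[\ep]]$ with
\[
U^tU=1,\qquad U^tMU=F(k,\ep).
\]

Call $k\in\bbZ_+^n$ \emph{simple} if $Q(k)$ is a simple eigenvalue of $Q$ on the cluster of $\ket k$. Given $r$, if $k$ is simple and avoids finitely many walls, then $U\ket k$ is defined modulo $\ep^r$. To that order it is the eigenvector of $M$ that reduces to $\ket k$, and $F(k,\ep)$ is its eigenvalue. Consequently, \emph{if the simple points are Zariski dense, two isospectral series $M,M'$ with the same $Q$ have $F=F'$.}

\medskip
We now study $U$ near a wall $\Pi$. By the twist condition we can fix a point of $\Pi$ that lies on no other wall and has no integer coordinate. Let $\cO$ be the ring of holomorphic germs at this point, and fix branches in $\cO$ of all $\sqrt{k_j+m}$, $m\in\bbZ$. The formulas $a_j^*\ket k=\sqrt{k_j+1}\,\ket{k+e_j}$ assign to each $T\in\cR$ a band matrix of meromorphic germs,
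\[
T(\alpha,\beta)=\bra{k+\alpha}T\ket{k+\beta},\qquad\alpha,\beta\in\Lambda,
\]
compatibly with products and transposes. We have $T\in\cA$ if and only if this matrix is holomorphic for every wall. A series in $\ep$ is called holomorphic if its coefficients are.

At the chosen point $Q(k+\alpha)=Q(k+\beta)$ only if the wall of the pair $\alpha,\beta$ is $\Pi$. By the twist condition all such differences $\alpha-\beta$ are parallel, and $Q$ takes no value three times on a line in that direction. So the level sets of $\alpha\mapsto Q(k+\alpha)$ divide $\Lambda$ into \emph{blocks} of size one or two. Removing only the entries that join different blocks requires division only by units of $\cO$. This gives a holomorphic orthogonal matrix $V=1+O(\ep)$ such that $V^tMV$ is block diagonal. On a block $\{\alpha,\beta\}$ its traceless part is
\[
\begin{pmatrix}\sigma&\tau\\ \tau&-\sigma\end{pmatrix},\qquad
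2\sigma=Q(k+\alpha)-Q(k+\beta)+O(\ep),\qquad\tau=O(\ep).
\]
Let $\theta=\frac12\arctan(\tau/\sigma)$, a series in $\ep$ with meromorphic coefficients, and let $\Theta(\theta)$ rotate each block by its angle $\theta$. An orthogonal matrix $1+O(\ep)$ that diagonalizes $M$ is unique: the first non-trivial coefficient in the quotient of two of them would be antisymmetric and, by (\ref{ad}), diagonal. Hence
\begin{equation}\label{UV}
U=V\,\Theta(\theta).
\end{equation}
The coefficients of $V$ and $\theta$ depend polynomially on the $M_r$.

\begin{lemma}\label{signs}
Suppose that $M$ and $M'$ have the same $Q$ and $F$. There is an even function $s:\Lambda\setminus\{0\}\to\{\pm1\}$ such that $\theta'-s(\alpha-\beta)\theta$ is holomorphic for every wall and every block $\{\alpha,\beta\}$.
\end{lemma}
\begin{proof}
Since $F=F'$, we have $\sigma'^2+\tau'^2=\sigma^2+\tau^2$. The ring $\cO[[\ep]]$ is regular local. The elements $\sigma\pm i\tau$ and $\sigma'\pm i\tau'$ lie in its maximal ideal but not in the square of that ideal, so they are prime. Therefore, for a sign $s$ and a unit $\omega=1+O(\ep)$,
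\[
\sigma'+i\tau'=\omega(\sigma+is\tau),\qquad\sigma'-i\tau'=\omega^{-1}(\sigma-is\tau).
\]
As $e^{4i\theta}=(\sigma+i\tau)/(\sigma-i\tau)$, we get $2i(\theta'-s\theta)=\log\omega$, which is holomorphic.

Choose $s=1$ whenever $\theta'-\theta$ is holomorphic. By (\ref{UV}) this happens exactly when $U'\pi U^t$ is holomorphic, $\pi$ being the coordinate projection onto the block. The entries of this matrix are rational functions times products of our square roots. So the condition does not depend on the point chosen in $\Pi$, and it is unchanged when $\alpha$ and $\beta$ are translated together.
\end{proof}

\begin{proposition}\label{nopoles}
Let $M$ and $M'$ in Lemma \ref{signs} come from real canonical forms with $d\geq5$. If $s\equiv1$, these forms are equivalent.
\end{proposition}
\begin{proof}
The orthogonal element $W=U'U^t$ satisfies $M'=WMW^t$. At every wall $W=V'\Theta(\theta'-\theta)V^t$ is holomorphic, so $W\in\cA[[\ep]]$. Write $W=1+\ep^rW_r+\cdots$. Then $W_r$ is antisymmetric, so it has no diagonal part, and $[W_r,Q]=M'_r-M_r\in\cA_{r+4}$. Each $\ell_\gamma$, $\gamma\neq0$, has degree one, so (\ref{ad}) shows that $W_r\in\cA_{r+2}$. Conjugation of $M$ by $\exp(\ep^rW_r)$ is thus an equivalence. It replaces $W$ by $W\exp(-\ep^rW_r)=1+O(\ep^{r+1})$, and we iterate.
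\end{proof}

To find the signs we need the leading term of $\theta$.

\begin{lemma}\label{paths}
Let $\Omega=-\Omega$ be a finite set generating $\Lambda$, with word length $w$, and let $\eta$ be a positive power of $\ep$. Let $K$ be a linear combination of the $Z_\delta$, $\delta\in\Omega$. Suppose that the coefficient of each $Z_\gamma$ in $M-Q-\eta K$ is $O(\ep\eta^{w(\gamma)})$. Then on the block $\{0,\gamma\}$ the coefficient of $\eta^{w(\gamma)}$ in $\theta$ is, modulo $\cO$,
\begin{equation}\label{pathsum}
\sum\ \prod_{i=1}^{w(\gamma)}\frac{K(\beta_i,\beta_{i-1})}{-\ell_{\beta_i}},
\end{equation}
summed over the paths $0=\beta_0,\beta_1,\ldots,\beta_{w(\gamma)}=\gamma$ with steps in $\Omega$.
\end{lemma}
\begin{proof}
The estimate $T(\alpha,\beta)=O(\eta^{w(\alpha-\beta)})$ holds for $M$ and is preserved by the operations that produce $U$ and $V$. The equation $MU=UF$ reads
\begin{equation}\label{rec}
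\bigl(F(k,\ep)-Q(k+\gamma)\bigr)U(\gamma,0)=\sum_\beta(M-Q)(\gamma,\beta)\,U(\beta,0).
\end{equation}
By induction on $w(\gamma)$, the coefficient of $\eta^{w(\gamma)}$ in $U(\gamma,0)$ is (\ref{pathsum}). Finally $\theta=O(\eta^{w(\gamma)})$, and (\ref{UV}) gives
\begin{equation}\label{angle}
U(\gamma,0)=V(\gamma,0)\cos\theta+V(\gamma,\gamma)\sin\theta.
\end{equation}
The lemma follows because $V=1+O(\ep)$ is holomorphic.
\end{proof}

For the rest of this section $\Lambda=\bbZ\gamma$, $d\geq5$ and $\kappa=Q_0(\gamma)\neq0$.

\begin{lemma}\label{dense}
The simple points are Zariski dense.
\end{lemma}
\begin{proof}
We have $Q(k+m\gamma)-Q(k)=\kappa m(m-\rho(k))$ with $\rho$ affine. So $k$ is simple unless $\rho(k)\in\bbZ$ and $k+\rho(k)\gamma\in\bbZ_+^n$. If $\rho$ is not integer-valued on $\bbZ^n$, there is a $j$ such that one of $k$ and $k+e_j$ is always simple, and this implies density. If $\rho$ is integer-valued, the linear part of $k\mapsto k+\rho(k)\gamma$ is an integral reflection sending $\gamma$ to $-\gamma$. If it preserved the positive orthant it would be a transposition of coordinates, forcing $d=2$. So it maps an open subcone of the orthant outside the orthant, and the distant lattice points of a slightly smaller cone are simple.
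\end{proof}

\begin{lemma}\label{real}
If $c\neq0$, then $B$ is equivalent to a real form with the same $Q$ and with $|c|$ in place of $c$.
\end{lemma}
\begin{proof}
A rotation $e^{it\cdot k}$ makes $c>0$. Write $Y_m=Z_{m\gamma}$ and give $\ep^jY_mf(k)$ the weight $\frac12(j-(d-4)|m|)$. Omitting the powers of $\ep$, the terms of weight $w$ are the $Y_mf$ whose \emph{degree}, $2|m|+\deg f$, is at most $w$. The bracket $\ep^{-2}[\cdot,\cdot]$ adds weights and subtracts one, except that products $Y_mY_{m'}$ with $mm'<0$ have higher weight. The series $B-C-\ep^2B_2$ begins in weight two with $T=Q+c(Y_1+Y_{-1})$.

We claim that, modulo higher weight, every element of weight $w$ equals $i[G,T]+L$, where $G$ has weight $w-1$ and $L^t=L$. By induction on the degree we may also neglect terms of lower degree. Put $p=\partial_\gamma Q_0/2\kappa$, so that $p(k+\gamma)=p(k)+1$. Every $f(k)$ is a polynomial in $p$ whose coefficients are invariant under translation by $\gamma$, and hence central. For $m\geq1$,
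\begin{align*}
\pm[T,Y_{\pm m}p^l]&\equiv2\kappa m\,Y_{\pm m}p^{l+1}-cl\,Y_{\pm(m+1)}p^{l-1},\\
[T,p^{2m-1}]&\equiv-c(2m-1)(Y_1-Y_{-1})p^{2m-2}.
\end{align*}
The first relation reduces $Y_{\pm m}p^l$ to zero if $l$ is odd. If $l$ is even it reduces it to a non-zero multiple of $Y_{\pm(m+l/2)}$, with the same factor for both signs. The second relation then reduces $Y_m-Y_{-m}$ to zero. What remains is a diagonal term plus central multiples of the $Y_m+Y_{-m}$, and the claim follows.

Apply this to the part of $B$ of weight $w\geq3$. Taking self-adjoint parts, we may assume $G=G^*$ and $L$ real. Conjugation by $\exp(-i\ep^{-2}G)$ is an equivalence which leaves lower weights unchanged and replaces this part by $L$. Now proceed by induction on $w$.
\end{proof}

We can now prove Theorem \ref{Main2} for $d\geq5$. Let $B'$ be isospectral to $B$. By Proposition \ref{lead} and Lemma \ref{real} we may take both forms real, with the same $Q$ and the same $c>0$. By Lemma \ref{dense}, $F=F'$. Apply Lemma \ref{paths} with $\eta=\ep^{d-4}$ and $K=c(Z_\gamma+Z_{-\gamma})$. On the block $\{0,m\gamma\}$ the sum (\ref{pathsum}) has a single term. It is the same for $M$ and $M'$, and it has a pole on the wall. So $\theta'+\theta$ is not holomorphic, and $s(m\gamma)=1$. Proposition \ref{nopoles} completes the proof.

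\section{The proof of Theorem \ref{Main2} for $d\leq4$}

Here the leading term is not diagonal, and we use the periods of the reduced classical system. Assume (N). Let $e=3$ if $d=3$ and $e=4$ otherwise, and let $b$ be the symbol of $B_e$. Let $\cP$ be the Poisson algebra of polynomials in $(z,\bar z)$ commuting with $H_2$. Choose a basis $J=(J_1,\ldots,J_{n-1})$ of the linear forms in $I$ that vanish on $\gamma$; these are central in $\cP$. Fixing $J=J(I)$ and $b=E$ in $\operatorname{Spec}\cP$ defines a complex affine curve $\Gamma_{I,E}$. We write $dt$ for the one-form on it dual to the Hamiltonian field of $b$. On a smooth curve it has no zeros or poles.

If $d=3$ or $4$, put $y=c\bar z^{\gamma^+}z^{\gamma^-}-\bar cz^{\gamma^+}\bar z^{\gamma^-}$. The curve is $y^2=R(p)$, where we set $Q_0=0$ if $d=3$, and $dt$ is a constant times $dp/y$.

If $d=2$ we absorb the symbol of $\hat q$ into $E$. The curve is
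\[
S\cdot S=\varrho^2,\qquad S\cdot AS+v\cdot S=E.
\]
The determinant of this pencil of quadrics is
\begin{equation}\label{pencil}
\prod_i(A_i-\mu)\cdot\bigl(\phi(\mu)-E\bigr).
\end{equation}
The projective curve is smooth of genus one if and only if this quartic in $\mu$ has distinct roots, and $dt$ is then holomorphic on it. By (N) the $A_i$ are distinct, so the curve meets the plane at infinity transversally in four points that do not depend on $v$ or $E$.

The generic curve thus has genus one and $4$, $1$ or $2$ punctures, and its first Betti number is $\nu=5$, $2$ or $3$, for $d=2,3,4$ respectively.

For $I\in(0,\infty)^n$ let $\Sigma_I$ be the real reduced space. It has coordinates $(p,\vartheta)$, where $p$ ranges over the segment $I+p\gamma\geq0$ and $\vartheta$ is the resonant angle. If $D\in\cA_j$ has symbol $f$ and $I$ is integral, then summing the diagonal part of $D$ over the points $NI+m\gamma$ gives a Riemann sum:
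\begin{equation}\label{szego}
\lim_{N\to\infty}N^{-1-j/2}\,\tr_{Nu\cdot I}D=\frac1{2\pi}\int_{\Sigma_I}f\,dp\,d\vartheta.
\end{equation}
(Compare the Szeg\H{o}-type theorems of \cite{CV}.) Identities between such integrals extend to all $I\in(0,\infty)^n$ by homogeneity and continuity.

\begin{lemma}\label{monodromy}
For an open set of real $(I,E)$ the level set $\{b=E\}\subset\Sigma_I$ is a single oval, whose images under monodromy span $H_1(\Gamma_{I,E};\bbQ)$. If $d=2$, its images under the monodromy in $E$ alone generate $H_1(\Gamma_{I,E};\bbZ)$.
\end{lemma}
\begin{proof}
Let $d=3$ or $4$, and fix a generic $I$. Over the interior of the segment, the set $\{(p,E)\,;\,R<0\}$ is the region between the graphs of $Q_0\pm2|c|\sqrt P$, so it is connected. At the endpoints $R>0$, except for at most two values of $E$. Hence, for almost every $E$ in the range of $b$, $R$ has two or four roots in the segment. If there were almost always four, the ordered roots $p_i$ would be continuous on the whole range, and the region would be the disjoint union of the open sets $\{p_1<p<p_2\}$ and $\{p_3<p<p_4\}$. So on some open set there are exactly two roots, and a single oval.

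The group $H_1(\Gamma;\bbZ/2)$ is identified, compatibly with monodromy, with the group of even subsets of the roots of $R$. The oval corresponds to a pair. The monodromy is transitive on pairs: by (N) if $d=4$, and because the cubic $R$ is irreducible if $d=3$. So the images of the oval span modulo $2$, and therefore over $\bbQ$.

Let $d=2$, with $I$ as in (N). The critical points of $b$ on the complex sphere are given by $S_i=v_i/2(\mu-A_i)$ and $\phi'(\mu)=0$, and the critical values are $\phi(\mu)$. There are thus six non-degenerate critical points, with distinct values. In particular the real minimum is unique, and the level sets just above it are single ovals representing its vanishing cycle.

We now use the classical Lefschetz argument (cf.\ \cite{La}). By transversality $b$ is locally trivial at infinity. So the complex sphere is obtained, up to homotopy, by attaching discs to $\Gamma$ along six vanishing cycles. As the sphere is simply connected, these cycles generate $H_1(\Gamma;\bbZ)$. Next let $(v,E)$ vary in $\bbC^4$. The singular curves lie over a hypersurface $\Delta$, which is irreducible because it is the image of the product of the sphere with $\bbC$ under $v=2(\mu-A)S$, $E=b$. Hence all vanishing cycles are conjugate, up to sign, under $\pi_1(\bbC^4\setminus\Delta)$. The equation of $\Delta$, the discriminant of (\ref{pencil}), has degree six in $E$ and constant leading coefficient, and our $E$-line meets $\Delta$ in six points. By the Zariski--van Kampen theorem, loops in such a line generate $\pi_1(\bbC^4\setminus\Delta)$.
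\end{proof}

\begin{lemma}\label{exact}
If $f\in\cP$ and $f\,dt$ has zero periods on the generic curve $\Gamma_{I,E}$, then $f\in\{b,\cP\}$.
\end{lemma}
\begin{proof}
The quotient $\cP/\{b,\cP\}$ is a graded $\bbC[J,b]$-module. We show first that it has $\nu$ generators. By the graded Nakayama lemma it suffices to check that $\{b,\cdot\}$ has a cokernel of dimension $\nu$ on $\cP_0=\cP/(J,b)$.

If $d=3$ or $4$, then $\cP_0=\bbC[p,y]/(y^2-c_0p^d)$ with $c_0\neq0$. Up to a constant, the derivation sends $p^l$ to $lyp^{l-1}$ and $yp^l$ to $(l+d/2)c_0p^{l+d-1}$. The cokernel has the basis $1,\ldots,p^{d-2}$.

If $d=2$, then $\cP_0=\bbC[S]/(S\cdot S,S\cdot AS)$ is the coordinate ring of four distinct lines, with graded pieces of dimensions $1,3,4,4,\ldots$. The derivation is the field $\pm2S\times AS$. It raises the degree by one and is non-zero on each line, so it is injective in positive degrees. The cokernel has dimension $1+3+1$.

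Let $f_1,\ldots,f_\nu$ be generators. The cohomology of a smooth affine curve is computed by algebraic forms, so the $f_i\,dt$ span $H^1(\Gamma_{I,E};\bbC)$. For generic $(I,E)$ they are therefore a basis. Writing $f\equiv\sum g_i(J,b)f_i$, we conclude that all the $g_i$ vanish.
\end{proof}

\begin{proposition}\label{rigid}
If $B'$ is isospectral to $B$ and $B'_e=B_e$, then $B'$ is equivalent to $B$.
\end{proposition}
\begin{proof}
Let $D=D^*\in\cA_j$ satisfy (\ref{lin}), and let $f$ be its symbol. By (\ref{szego}), $\int_{\Sigma_I}fb^m=0$ for all $m$, so the push-forward of $f\,dp\,d\vartheta$ under $b$ is zero. Thus $\oint f\,dt=0$ on the ovals of Lemma \ref{monodromy}. By analytic continuation all periods of $f\,dt$ vanish. By Lemma \ref{exact} there is $G\in\cA_{j-e+2}$ with $D-i[G,B_e]\in\cA_{j-2}$, and we may take $G$ self-adjoint. This difference again satisfies (\ref{lin}). Descending in $j$, we obtain the hypothesis of Lemma \ref{induction}.
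\end{proof}

If $d=3$ or $4$, Proposition \ref{lead} shows that $B'_e=B_e$ after a rotation $e^{it\cdot k}$, and the theorem follows. If $d=2$, the group $U(2)$ and time reversal together act on $\hat S$ through $O(3)$, so the proof is finished by the next result.

\begin{proposition}
If $d=2$, the spectrum determines the expression (\ref{spin}) up to the action of $O(3)$.
\end{proposition}
\begin{proof}
Let $B_4'$ be isospectral to $B_4$. The traces $\tr_\lambda B_4$ determine $\hat q$, which we subtract. Fix $I$ as in (N). By (\ref{szego}), $b$ and $b'$ have the same distribution on $\Sigma_I$. Just above the minimum its density is the period $T(E)=\oint dt$ of the oval. By Lemma \ref{monodromy} the branches of $T$ generate the period lattice $L(E)$ of the projective curve. The vanishing cycles are conjugate and generate homology, so each has a non-zero period. By the Picard--Lefschetz formula, some branch of $T$ has monodromy of infinite order at each of the six critical values.

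\emph{Step 1: $b'$ satisfies {\rm (N)} at $I$.} Suppose that (\ref{pencil}), formed for $b'$, had a multiple root for every $E$. Then either $A'=0$, or $A'$ has a double eigenvalue and $v'$ lies along the remaining axis. In both cases $b'$ is a polynomial in one Cartesian coordinate, and its distribution is a point mass or has a piecewise algebraic density. This is impossible.

Let $r\leq3$ be the number of finite poles of the function $\phi$ formed for $b'$. The curve of $b'$ is singular only at the critical values of that function, at most $2r$ in number, and at the at most $3-r$ values of $E$ where a moving root of (\ref{pencil}) meets a fixed one. Since $T$ is also a period for $b'$, it continues analytically along all paths avoiding these values. There must be six of them, so $r=3$ and the critical values are distinct.

\emph{Step 2: $A$ and $A'$ have the same eigenvalues.} By Step 1, Lemma \ref{monodromy} applies to $b'$, so $L'(E)=L(E)$. Rescale $S$ by $\sqrt E$ and let $E\to\infty$. The lattice $\sqrt E\,L(E)$ tends to the period lattice $L_\infty$ of the flow $\dot S=2S\times AS$ on the smooth curve $S\cdot S=0$, $S\cdot AS=1$. On this curve put $\zeta=-4S\cdot A^2S$. Then
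\[
S_i^2=\frac{A_i-\zeta/4}{\prod_{l\neq i}(A_i-A_l)},\qquad\dot\zeta^2=4\prod_i(\zeta-4A_i).
\]
The map $(\zeta,\dot\zeta)$ is the quotient by the even sign changes of $S$. These preserve $dt$, so they are the translations by half-periods. Hence the $4A_i$ are the Weierstrass roots of the lattice $\frac12L_\infty$, and are determined by the spectrum.

\emph{Step 3: the linear term.} After a rotation, $A=A'$ is diagonal with distinct entries. On a cluster $\hat v$ is a constant vector, and $\tr_\lambda B_4^m$ is an $O(3)$-invariant polynomial in $(A,\hat v)$. For $m=2,3,4$ it therefore equals $c_m\,\hat v\cdot A^{m-2}\hat v$ plus a function of $A$ and, if $m=4$, of $|\hat v|^2$. The constants $c_m$ depend only on the spin. They are non-zero for large spin, because the corresponding coefficients in the spherical averages of $(v\cdot S)^2(S\cdot AS)^{m-2}$ are non-zero. By Vandermonde, $\hat v_i'^2=\hat v_i^2$ on all clusters of large spin. So $\hat v_i'=\pm\hat v_i$ as affine functions, and these signs define an element of $O(3)$ fixing $A$.
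\end{proof}

\section{The case of several resonances}

\begin{proof}[Proof of Theorem \ref{Several2}(a)]
By \cite{GPU} and Theorem \ref{Main2} we may assume that $\Lambda$ has rank at least two, so $n\geq3$. We require that $Q=B_4$ satisfy the twist condition and be injective on $\bbZ_+^n$. For all linearly independent $\alpha,\beta\in\Lambda$ we also require that
\begin{equation}\label{gen}
\partial_\alpha\partial_\beta Q_0\neq0,\qquad k_j\notin\operatorname{span}(\partial_\alpha Q_0,\partial_\beta Q_0)\quad\text{for all }j.
\end{equation}
This excludes countably many proper algebraic sets. Fix such a $Q$.

It suffices to show that the function $s$ of Lemma \ref{signs} is a character of $\Lambda$. Indeed, it then extends to a character $\chi:\bbZ^n\to\{\pm1\}$, since $\bbZ^n/\Lambda$ is torsion-free. Conjugating $M'$ by $\chi(k)$ is an equivalence that replaces $\theta'$ by $s\theta'$, and Proposition \ref{nopoles} applies. We will show that signs which occur for one generic $M$ occur for every $M$, and then test them on an example.

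Let $\cN$ be the space of real symmetric elements $\sum Z_\gamma f_\gamma\in\cA$ with $f_\gamma(k+\gamma)=f_\gamma(k)$. By (\ref{ad}) and division by $\ell_\gamma$, each real symmetric element of $\cA_j$ is uniquely an element of $\cN$ plus $[Q,G]$, with $G\in\cA_{j-2}$ real and antisymmetric. After an equivalence we may therefore assume that all $M'_r$ lie in $\cN$. By (\ref{UV}) and Lemma \ref{signs}, $W=U'U^t\in1+\ep\cR[[\ep]]$ then solves the system
\begin{equation}\label{system}
\begin{gathered}
WW^t=1,\qquad WMW^t\in\cN[[\ep]],\\
WV\Theta\bigl((1-s)\theta\bigr)V^t\ \text{is holomorphic at every wall.}
\end{gathered}
\end{equation}

Consider (\ref{system}) for an arbitrary even sign function $s$, and for $M$ coming from an arbitrary real form with the given $Q$. At order $\ep^r$ it reads $\mathcal L(W_r)=\Psi_r$. Here $\mathcal L(W_r)$ is the collection consisting of $W_r+W_r^t$, the class of $W_rQ+QW_r^t$ modulo $\cN$, and the classes of the matrices of $W_r$ modulo holomorphic ones. The right side, $\Psi_r$, is a polynomial in $M_1,\ldots,M_r$ and $W_1,\ldots,W_{r-1}$. It involves only finitely many values of $s$, since $\theta=O(\ep^{|\alpha-\beta|/5})$ on the block $\{\alpha,\beta\}$.

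The linear map $\mathcal L$ is injective: an element of its kernel is antisymmetric, lies in $\cA$, and has its commutator with $Q$ in $\cN$. Fix a left inverse of $\mathcal L$. By induction, (\ref{system}) has at most one solution, and each $W_r$ is given by a polynomial in $M_1,\ldots,M_r$. A solution exists if and only if these polynomials satisfy $\mathcal L(W_r)=\Psi_r$ for all $r$. As $r$ and $s$ vary we get countably many vector-valued polynomial equations in $M$. From each one that is not an identity choose a non-zero scalar component. These are the polynomials in the statement of the theorem.

Suppose that none of them vanishes at $B$, and let $s$ arise from a real form isospectral to $B$. Then all the equations for this $s$ are identities, so (\ref{system}) is solvable for \emph{every} $M$. Take independent $\alpha,\beta\in\Lambda$ and
\[
M=Q+t\sum_{\delta=\pm\alpha,\pm\beta}\ep^{|\delta|-4}Z_\delta.
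\]
The solution $W$ is polynomial in $t$ at each order in $\ep$, and $W=1$ at $t=0$. Now let $M'$ denote $WMW^t$. It has $U'=WU$, so the last condition in (\ref{system}) says that $\theta'-s\theta$ is holomorphic on every block.

By (\ref{rec}) and (\ref{angle}), on the block $\{0,\gamma\}$ we have $\theta\equiv-M(\gamma,0)/\ell_\gamma$ modulo holomorphic terms and $O(t^2)$, and likewise for $M'$. So, to first order in $t$, the coefficient of $Z_\gamma$ in $M'-s(\gamma)M$ vanishes on the wall $\ell_\gamma=0$. Being invariant under translation by $\gamma$, it vanishes identically to that order.

Next take $\gamma=\alpha+\beta$. Modulo holomorphic terms and $O(t^3)$, the same equations give
\[
\theta\equiv\frac g{\ell_\gamma},\qquad
\theta'\equiv\frac{s(\alpha)s(\beta)g-M'(\gamma,0)}{\ell_\gamma},\qquad
g=\sum_{\delta=\alpha,\beta}\frac{M(\gamma,\delta)M(\delta,0)}{\ell_\delta}.
\]
Hence on the wall $\ell_\gamma=0$
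\[
M'(\gamma,0)=\bigl(s(\alpha)s(\beta)-s(\gamma)\bigr)g+O(t^3).
\]
Divide by $Z_\gamma(\gamma,0)$. The coefficients on the left become polynomials in $k$. Up to a monomial in $t$ and $\ep$, $g$ becomes $\pi_\alpha/\ell_\alpha+\pi_\beta/\ell_\beta$, where $\pi_\alpha$ and $\pi_\beta$ are products of factors $k_j+m$. Since $\ell_\gamma=\ell_\alpha+\ell_\beta+\partial_\alpha\partial_\beta Q_0$, condition (\ref{gen}) shows that this function has a pole along $\ell_\alpha=\ell_\gamma=0$. Therefore $s(\alpha+\beta)=s(\alpha)s(\beta)$.

If $\alpha$ and $\beta$ are parallel, choose $\delta$ independent of them and expand $s(\alpha+\beta+\delta)$ in two ways to get the same identity, with $s(0)=1$. So $s$ is a character.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Several2}(b)]
Here $\cA_j=0$ for odd $j$. Let $\cA_j^+$ and $\cA_j^-$ be the real symmetric and real antisymmetric elements of $\cA_j$. We claim that for each $j\geq4$, and for $B_4$ outside a proper algebraic subset of $\cA_4^+$,
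\begin{equation}\label{kernel}
\{D\in\cA_j^+\;;\;\tr_\lambda(DB_4^m)=0\text{ for all }\lambda,m\}=[B_4,\cA_{j-2}^-].
\end{equation}
The right side is contained in the left. Its dimension is generically $\dim\cA_{j-2}^-$, by (\ref{ad}). By semicontinuity of rank it suffices to bound the dimension of the left side by this number at one point defined over $\bbR((\ep))$. We take the point
\[
M=Q+\ep K,\qquad K=\sum_{i\neq l,\ u_i=u_l}a_i^*a_l,
\]
where $Q$ satisfies the twist condition and is injective on $\bbZ_+^n$.

We may also assume that no angle $\theta$ is holomorphic. By Lemma \ref{paths}, this requires that $\ell_\gamma$ times (\ref{pathsum}) not vanish identically on the wall $\ell_\gamma=0$. It is a rational function on the irreducible variety $\{(Q,k)\,;\,\ell_\gamma(k)=0\}$, so for generic $Q$ we need only find one point of this variety where it is non-zero. Let $k$ have large positive coordinates and define $Q$ by
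\[
Q(k+\beta)=\psi(\beta)\bigl(\psi(\beta)-w(\gamma)\bigr),\qquad\psi(\beta)=\sum_{\gamma_l>0}\beta_l.
\]
On a shortest path $\psi(\beta_i)=i$, so $-\ell_{\beta_i}=i(w(\gamma)-i)$, and all terms have the same sign.

Let $D\in\cA_j^+[[\ep]]$ satisfy $\tr_\lambda(DM^m)=0$ for all $\lambda$ and $m$. On a cluster the eigenvalues of $M$ are simple and its spectral projections are polynomials in $M$. So the diagonal part of $U^tDU$ vanishes, and in particular so does that of $D_0=D|_{\ep=0}$. Let $\sigma_1,\tau_1$ be the entries of the traceless part of $V^tDV$ on the block $\{0,\gamma\}$. By (\ref{UV}), $\sigma\sigma_1+\tau\tau_1=0$. The prime $\sigma$ does not divide $\tau$, since $\theta$ is not holomorphic, so it divides $\tau_1$. At $\ep=0$ this says that $\ell_\gamma$ divides the coefficient of $Z_\gamma$ in $D_0$. Thus $D_0\in[Q,\cA_{j-2}^-]$. The dimension of the solution space over $\bbR((\ep))$ equals that of the space of all such $D_0$, and (\ref{kernel}) follows.

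The compact group $\exp\cA_2^-$ acts on $\cA_4^+$ by equivalences. By (\ref{kernel}) for $j=4$, at a generic point the differential of any invariant polynomial is a combination of the differentials of the traces $\tr_\lambda B_4^m$. Every invariant is therefore algebraic over the field generated by these traces. Finitely many invariants separate the orbits, so a generic $B_4$ is isospectral to only finitely many orbits.

The set where (\ref{kernel}) fails for a given $j$ is invariant and not Zariski dense, so some invariant polynomial $f\neq0$ vanishes on it. Choose a relation $\sum g_if^i=0$ in which the $g_i$ are polynomials in the traces and $g_0\neq0$. Then $g_0$ vanishes on that set. If $g_0(B_4)\neq0$, (\ref{kernel}) therefore holds at every $B_4'$ isospectral to $B_4$. Impose this for all $j$. By Lemma \ref{induction}, each of the finitely many orbits then carries at most one class of real forms isospectral to $B$.
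\end{proof}

\section{The degenerate case}

We now prove Theorem \ref{Counter}. Fix $\gamma\in\Lambda\setminus\{0\}$. For $0\leq r\leq N$ put
\[
g_r(I)=(I_1+iI_2)^{N+r}(I_1-iI_2)^{N-r};
\]
for real $I$ the modulus of $g_r$ does not depend on $r$. Let $\hat H_2$ be the Weyl quantization of $H_2$, let $\chi\in C_0^\infty(\bbR;[0,1])$ equal one near zero, and set
\[
\hat H^{(r)}=\hat H_2+T_r+T_r^*,\qquad T_r=\h^{|\gamma|/2}Z_\gamma\,g_r(\h k)\,\chi(\hat H_2).
\]
By the functional calculus this is a semi-classical $\Psi$DO. Its subprincipal symbol vanishes at the origin, and its principal symbol is
\[
H_2+\chi(H_2)\,b_r,\qquad b_r=2\operatorname{Re}\bigl(g_r(I)\,\bar z^{\gamma^+}z^{\gamma^-}\bigr).
\]
This is at least $H_2/2$ if the support of $\chi$ is small, so the assumptions of \S 1 hold.

On each finite chain $(k+\bbZ\gamma)\cap\bbZ_+^n$, $\hat H^{(r)}$ is a Hermitian tridiagonal matrix. Its diagonal entries and the moduli of its other entries do not depend on $r$. Hence for every $\h$ the $\hat H^{(r)}$ are conjugate to one another by diagonal unitary operators.

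Suppose that a formal symplectic or anti-symplectic map carries $H_2+b_r$ to $H_2+b_{r'}$. Write it as a linear map $L$ composed with the time-one flow of a series $G$ of order at least three. The map $L$ preserves $H_2$ and, up to sign, the symplectic form. It therefore preserves the subspace belonging to each frequency, and so is orthogonal. Both $b_r\circ L$ and $b_{r'}$ commute with $H_2$. So does $G$: its lowest term not commuting with $H_2$ would produce a non-zero term in the image of $\{H_2,\cdot\}$, which is complementary to the kernel. Comparing the lowest terms after $H_2$, we find $b_r\circ L=b_{r'}$.

In polar coordinates $z_j=|z_j|e^{i\vartheta_j}$ we have
\[
b_r=f(I)\cos\bigl(\gamma\cdot\vartheta-2r\omega(I)\bigr),\qquad\omega=\arg(I_1+iI_2),
\]
with $f$ independent of $r$. Integrating over the angles first,
\[
\int_{|z|\leq1}|\nabla b_r|^2=\int_{|z|\leq1}|\nabla b_0|^2+2r^2\int_{|z|\leq1}f^2|\nabla\omega|^2.
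\]
The left side is invariant under orthogonal maps and the right side is strictly increasing in $r$. Hence $r=r'$, which proves the theorem.

\end{document}
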